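\documentclass[10pt,twoside]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\Aut}{\operatorname{Aut}_{\mathcal O}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{The Density Property for Homogeneous Stein Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\sloppy
\parindent0ex
\parskip1.2ex

\begin{abstract}\noindent
We prove that a Stein manifold of dimension at least $2$ on which a complex Lie group acts transitively has the density property, unless it is an iterated bundle of algebraic tori. No algebraicity is assumed. We also establish the density property for a large class of such bundles, including every non-trivial principal $\CC^*$-bundle over $(\CC^*)^m$.
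\end{abstract}

\section{Introduction}

Let $X$ be a connected Stein manifold, $\Aut(X)$ its group of holomorphic automorphisms and $V_{\OO}(X)$ its Lie algebra of holomorphic vector fields. We call a vector field complete if its flow exists for all complex times. Let $\LL(X)$ be the closure, in the compact-open topology, of the subalgebra generated by the complete fields. Following Varolin \cite{V2}, one says that $X$ has the \emph{density property} if $\LL(X)=V_{\OO}(X)$. In this case the Anders\'en--Lempert approximation theorem holds on $X$, the group $\Aut(X)$ is $m$-transitive for every $m$, and $X$ is covered by domains biholomorphic to $\CC^{\dim X}$ (see \cite{AL}, \cite{V3}, \cite{FK}).

Huckleberry and Isaev \cite{HI} showed that $\LL(X)$ is infinite-dimensional whenever $\dim X\ge2$ and $X=G/H$ is a homogeneous space of a complex Lie group. Our aim is to determine $\LL(X)$ under the same hypothesis.

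We call a homogeneous fibration $G/H\to G/J$ \emph{toric} if its fiber is $(\CC^*)^b$ with $b\ge1$ and $J$ acts on it by affine maps, that is, by compositions of translations and group automorphisms. We call $X$ a \emph{toric tower} if there is a sequence of toric fibrations $X=G/J_0\to G/J_1\to\dots\to G/G$. Replacing each fiber by its maximal compact torus, one sees that a toric tower of complex dimension $n$ is homotopy equivalent to a closed aspherical manifold of real dimension $n$. The main result is as follows.

\begin{theorem}\label{main}
Let $X=G/H$ be a Stein manifold of dimension $n\ge2$, where $G$ is a connected complex Lie group acting almost effectively and $H$ is a closed complex subgroup. Then $X$ has the density property, except possibly when $G$ is solvable and $X$ is a toric tower. In particular, $X$ has the density property if it is not homotopy equivalent to a closed aspherical $n$-manifold.
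\end{theorem}

The simplest toric tower is $(\CC^*)^n$. A well-known conjecture asserts that its automorphisms preserve the Haar form up to sign, which would rule out the density property (see \cite[Section 2.1]{FK}). One might expect the same of all toric towers. Our second theorem shows that this is far from true.

Let $\Gamma$ be a lattice in a simply-connected real nilpotent group $N_{\RR}$, and let $N$ be the simply-connected complexification of $N_{\RR}$, with Lie algebra $\fn$. Then $N/\Gamma$ is an iterated principal $\CC^*$-bundle, hence a Stein toric tower. Every toric tower with nilpotent fundamental group has this form (Lemma \ref{nilform}). Write $\fn^1=\fn$ and $\fn^{j+1}=[\fn,\fn^j]$. The class of $\fn$ is the largest $c$ with $\fn^c\ne0$.

\begin{theorem}\label{nil}
Suppose that $\fn$ has class $c\ge2$ and that
\begin{equation}\label{engel}
(\ad x)^{c-1}\ne0\quad\hbox{for some }x\in\fn.
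\end{equation}
Then $N/\Gamma$ has the density property.
\end{theorem}

Condition (\ref{engel}) holds for free nilpotent algebras, for the algebras of strictly upper triangular matrices, and whenever $[\fn,\fn]$ is Abelian. The last case gives the following.

\begin{corollary}\label{cor}
Let $X$ be as in Theorem \ref{main}. If $\pi_1(X)$ is nilpotent with Abelian commutator subgroup (for example, of class at most $3$), then $X$ has the density property or is biholomorphic to $(\CC^*)^n$.
\end{corollary}

The cases we do not decide are the toric towers whose fundamental group is Abelian (the tori), is not nilpotent, or is nilpotent but violates (\ref{engel}).

Earlier results of this kind concern algebraic homogeneous spaces. T\'oth and Varolin treated semi-simple groups \cite{TV1} and the Stein homogeneous spaces of adjoint semi-simple groups \cite{TV2}. Kaliman and Kutzschebauch treated linear algebraic groups \cite{KK1}, and Donzelli, Dvorsky and Kaliman their quotients by reductive subgroups \cite{DDK}. The most general theorem is due to Kaliman and Kutzschebauch \cite{KK2}: an affine variety $G/H$, with $G$ and $H$ linear algebraic, has the algebraic density property unless it is $\CC$ or a torus. Outside the algebraic category, Varolin \cite{V1}, \cite{V2} obtained the density property after multiplication by $\CC$. In Theorem \ref{main} none of $G$, $H$, $X$ has to be algebraic, and no factor is added.

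For instance, let a finite subgroup $\Phi\subset SL_m(\CC)$, $m\ge2$, act on $N$ by automorphisms preserving $\Gamma$. Then $SL_m(\CC)\times_\Phi(N/\Gamma)$ is homogeneous under the semi-direct product of $SL_m(\CC)$ and a finite-dimensional group of $\Phi$-equivariant regular maps $SL_m(\CC)\to N$. By Theorem \ref{main} it has the density property.

The mechanism behind Theorem \ref{nil} is visible for the Heisenberg group. Here $N/\Gamma$ is the quotient of $\CC^2\times\CC^*$ by the maps $(s,t,w)\mapsto(s+1,t,w)$ and $(s,t,w)\mapsto(s,t+1,e^{2\pi is}w)$. The complete field $\xi=\partial_t-i\partial_s+2\pi t\,w\partial_w$ and the theta series
$$
F=w\sum_{m\in\ZZ}e^{-\pi(t+m)^2+2\pi ims},\qquad
a=w\sum_{m\in\ZZ}(t+m)e^{-\pi(t+m)^2+2\pi ims}
$$
descend to $N/\Gamma$, and $\xi a=F$, $\xi F=0$. Hence $a\xi$ is complete, and its divergence with respect to the Haar form is $F\not\equiv0$. We construct analogues of this field for every even class $c$. For odd $c$ we construct them only on the members of an exhaustion of $N/\Gamma$, and obtain global automorphisms as limits.

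Section \ref{methods} collects criteria for the density property, and Section \ref{structure} produces toric fibrations. Theorem \ref{main} is proved for non-solvable groups in Section \ref{case1} and for solvable groups in Section \ref{case2}. Section \ref{case3} deals with nilmanifolds.

\section{General Methods}\label{methods}

If $G$ acts on $X$, we identify $\xi\in\fg$ with the complete field whose flow is $p\mapsto\exp(t\xi)p$. We use the following known facts.

(P1) If $\xi$ is complete and $\xi^2a=0$ for some $a\in\OO(X)$, then $a\xi$ is complete \cite{V1}.

(P2) If a complete field lies in the closure of the Lie algebra generated by a family of complete fields, then its flow maps are locally uniform limits of compositions of flow maps of members of the family (see \cite{V2}, \cite[Chapter 4]{F}).

(P3) On a Stein manifold, a closed $\OO(X)$-module of sections of a holomorphic vector bundle that spans every fiber contains all sections (H. Cartan).

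(P4) Let a reductive group act holomorphically on a Stein space. Then the boundary of an orbit consists of orbits of smaller dimension, and invariant holomorphic functions separate the closed orbits \cite{S}.

(P5) A connected, holomorphically separable, Abelian complex Lie group is isomorphic to some $\CC^a\times(\CC^*)^b$ \cite{M}.

The first lemma is a form of the criterion of Kaliman and Kutzschebauch \cite{KK1}. Set
$$
\MM(X):=\{\theta\in V_{\OO}(X):\OO(X)\theta\subset\LL(X)\}.
$$

\begin{lemma}\label{test}
Let $X$ be a connected Stein manifold in which no non-empty proper closed analytic subset is $\Aut(X)$-invariant.

{\rm (i)} $\MM(X)$ is the space of holomorphic sections of an $\Aut(X)$-invariant subbundle $D_X\subset TX$.

{\rm (ii)} If $\xi$ and $f\xi$ lie in $\LL(X)$, and $df$ does not vanish identically on $D_X$, then $\xi\in\MM(X)$.
\end{lemma}

\begin{proof}
The space $\MM(X)$ is a closed $\Aut(X)$-invariant module. The set where its values span a space of less than maximal dimension is analytic and invariant, hence empty. So the values form a subbundle $D_X$, and (i) follows from (P3).

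For $\theta\in\MM(X)$, $\eta\in\LL(X)$ and $g\in\OO(X)$ we have $g[\eta,\theta]=[\eta,g\theta]-\eta(g)\theta\in\LL(X)$. Thus $[\LL(X),\MM(X)]\subset\MM(X)$. In the situation of (ii) choose $\theta\in\MM(X)$ with $\theta(f)\not\equiv0$. Then
\begin{equation}\label{leibniz}
\theta(f)\xi=[\theta,f\xi]-f[\theta,\xi]
\end{equation}
is a section of $D_X$, and therefore so is $\xi$.
\end{proof}

The density property means that $D_X=TX$. The next lemma goes back to Varolin \cite{V1}, \cite{V2}; we include the short proof.

\begin{lemma}\label{product}
Let $Y$ be a connected Stein manifold of positive dimension whose complete fields span every tangent space. Then $X=Y\times\CC$ has the density property.
\end{lemma}

\begin{proof}
The group $\Aut(X)$ is transitive, so Lemma \ref{test} applies. Let $w$ be the coordinate on $\CC$, $\eta$ a complete field on $Y$ and $f\in\OO(Y)$. The four fields on the left of
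$$
[w^k\eta,fw\partial_w]-[w^{k+1}\eta,f\partial_w]=fw^k\eta
$$
are complete. Hence $\eta\in\MM(X)$ and $D_X\supset TY$. Lemma \ref{test}(ii) with a non-constant $f$ gives $\partial_w\in\MM(X)$.
\end{proof}

\begin{proposition}\label{lift}
Let $\pi:X=G/H\to B=G/J$ be a homogeneous fibration with $X$ and $B$ Stein and $\dim X\ge2$. Then $X$ has the density property in each of the following cases:

{\rm (i)} $B$ has the density property, the fibers are connected, and $D_X\not\subset\ker d\pi$;

{\rm (ii)} $B$ is biholomorphic to $A\times\CC$, where $A=\CC^a\times(\CC^*)^b$ with $a,b\ge0$.
\end{proposition}

\begin{proof}
A holomorphic map $\varphi:B\to\fg$ defines a field $\bar\xi_\varphi$ on $B$, whose value at $q$ is that of the field $\varphi(q)$. In the same way $\varphi\circ\pi$ defines a lift $\xi_\varphi$ of $\bar\xi_\varphi$ to $X$. If $\bar\xi_\varphi$ is complete, then so is $\xi_\varphi$. Indeed, given a trajectory $q(t)$, $t\in\CC$, solve $\dot gg^{-1}=\varphi(q(t))$, $g(0)=e$, in $G$. Then $g(t)q(0)=q(t)$, and $g(t)p$ is a trajectory of $\xi_\varphi$ for every $p\in\pi^{-1}(q(0))$.

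Now apply Theorems A and B to the surjection $B\times\fg\to TB$ and to its kernel. It follows that every complete field on $B$ has a complete lift, and that complete vertical fields span $\ker d\pi$ at every point.

In case (i) there is $f\in\OO(B)$ such that $f\circ\pi$ is not constant along $D_X$. By (P1) and Lemma \ref{test}(ii), all complete vertical fields lie in $\MM(X)$, so $\ker d\pi\subset D_X$. The flows of these fields preserve $D_X$ and generate a group transitive on each fiber. Hence $D_X=(d\pi)^{-1}(D')$ for a non-zero subbundle $D'\subset TB$. Since complete fields lift, the sections of $D'$ are stable under brackets with $\LL(B)=V_{\OO}(B)$. By (\ref{leibniz}), $D'=TB$.

In case (ii) the flow of a complete lift of $\partial_w$ identifies $X$ with $Y\times\CC$, where $Y=\pi^{-1}(A\times\{0\})$. The complete vertical fields and the complete lifts of the invariant fields of $A$ are tangent to $Y$ and span its tangent spaces. So Lemma \ref{product} applies.
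\end{proof}

\section{Toric Fibrations}\label{structure}

In this section $X=G/H$ is Stein of dimension $n\ge1$ and $G$ is simply-connected, so that $\pi_1(X)=H/H^\circ$.

\begin{lemma}\label{base}
The base of a toric fibration $X\to B$ is Stein.
\end{lemma}

\begin{proof}
The constant Laurent coefficient of a holomorphic function on $(\CC^*)^b$ is invariant under affine maps. Taking it fiberwise gives a map $\OO(X)\to\OO(B)$. Over a closed discrete subset of $B$ we can prescribe arbitrary constants on the fibers and extend them holomorphically to $X$. Hence functions in $\OO(B)$ take arbitrary values on closed discrete sets, and $B$ is holomorphically separable and holomorphically convex.
\end{proof}

The next lemma is the analytic input for the structure theory. For solvable and for reductive groups it follows from \cite{HO} and \cite{BO}, respectively. The proof below uses Siegel's method of auxiliary functions.

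\begin{lemma}\label{free}
The group $\pi_1(X)$ contains no non-Abelian free subgroup.
\end{lemma}

\begin{proof}
The group $\Gamma=H/H^\circ$ acts on the right on the Stein manifold $\widetilde X=G/H^\circ$. Let $o\in\widetilde X$ be the base point and $\pi:\widetilde X\to X$ the covering map.

We first find $h\in\OO(\widetilde X)$, bounded over each compact subset of $X$, with $h(o)=1$ and $h(o\gamma)=0$ for $\gamma\ne e$. Take a proper holomorphic embedding $\iota:X\to\CC^q$ with $\iota(\pi(o))=0$, a K\"ahler form $\omega$ on $X$, and a smooth function $\psi$ on $X$ with $i\partial\bar\partial\psi+\operatorname{Ric}\omega\ge\omega$. Pull back $\omega$ and $\varphi=\psi+2n\log|\iota|$ to $\widetilde X$. Let $\chi$ be a compactly supported cut-off function, equal to $1$ near $o$, whose support meets $o\Gamma$ only in $o$. H\"ormander's estimate (see \cite[Chapter VIII]{D}) gives $u$ with $\bar\partial u=\bar\partial\chi$ and $\int|u|^2e^{-\varphi}\omega^n<\infty$. Then $u$ vanishes on $o\Gamma$. The function $h=\chi-u$ is square integrable over compact subsets of $X$, hence bounded over them by the mean value inequality.

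Suppose that $s_1,s_2\in\Gamma$ generate a free group of rank $2$. Fix $\vartheta$ with $2^{-1/n}<\vartheta<1$. Let $U\subset U'$ be relatively compact coordinate balls centered at $o$, of radii $1$ and $2$. Since $G$ is connected, for $l$ large the map
$$
\phi:\fg^l\to\widetilde X,\qquad (\xi_1,\dots,\xi_l)\mapsto\exp\xi_1\cdots\exp\xi_l\cdot o
$$
sends some ball $B_r$ onto a set containing $Us_1\cup Us_2$. Choose $\varepsilon<r$ with $\phi(B_\varepsilon)\subset U$, and $R>r$ with $\log(R/r)\ge\vartheta\log(R/\varepsilon)$. Let $K\subset X$ be a compact set containing $\pi(\phi(B_R)\cup U')$. Suppose $v$ is plurisubharmonic on $\widetilde X$ and $v\le0$ over $K$. The three spheres inequality for $v\circ\phi$ gives $\sup_{Us_i}v\le\vartheta\sup_Uv$. Applying this to the right translates of $v$, we obtain
\begin{equation}\label{propagate}
\sup_{U\gamma}v\le\vartheta^k\sup_Uv
\end{equation}
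for each of the $2^k$ distinct products $\gamma$ of $k$ letters $s_1,s_2$.

Let $m$ be the largest integer with $m^n<2^k$. There are at most $m^n$ monomials of degree less than $m$ in $n$ variables. So some combination $f(p)=\sum_\gamma c_\gamma h(p\gamma^{-1})$, taken over these products and with $\max|c_\gamma|=1$, vanishes to order at least $m$ at $o$. Put $M=\sup_{\pi^{-1}(K)}|h|$ and $v=\log(|f|/2^kM)$. The Schwarz lemma gives $\sup_Uv\le-m\log2$. As $f(o\gamma)=c_\gamma$, inequality (\ref{propagate}) yields
$$
\vartheta^km\log2\le\log M+k\log2.
$$
The left side grows exponentially in $k$, a contradiction.
\end{proof}

As in \cite{HO} and \cite{HI}, we now use Zariski closures. Being simply-connected, $G$ has a faithful finite-dimensional holomorphic representation (see \cite{GOV}). Fix one, and let $\overline G$, $\overline H$ be the Zariski closures of $G$, $H$. By Chevalley's theorem the commutator subgroup $G'$ equals $\overline G{}'$ and is algebraic. The group $\overline G$ normalizes $G$, and $\overline H$ normalizes $H^\circ$. Define
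$$
I:=G\cap\overline H,\qquad C_1:=[\overline H{}^\circ,\overline H],\qquad C_{j+1}:=[C_j,C_j].
$$
Then $I$ is closed in $G$. Each $C_j$ is a connected algebraic subgroup of $G'$ which is normal in $\overline H$. Moreover, $H\cap C_j$ is Zariski dense in $C_j$, because the commutator of Zariski dense subgroups is Zariski dense in the commutator (see \cite[Chapters I, II]{B}).

\begin{proposition}\label{toric}
If $C_1\not\subset H$, then $X$ admits a toric fibration.
\end{proposition}

\begin{proof}
The sequence $C_j$ stabilizes at a perfect group $C$. We claim that $C\subset H$. Otherwise ${\mathfrak c}\cap{\mathfrak h}$ is a proper ideal of ${\mathfrak c}$, so it lies in a maximal ideal, and the quotient by that ideal is simple. The adjoint action on this quotient is an algebraic epimorphism $\rho$ of $C$ onto a non-trivial simple group with trivial center. The normal subgroup $\rho(C\cap H^\circ)$ is countable, hence trivial. Therefore the Zariski dense group $\rho(C\cap H)$ is a quotient of a subgroup of $H/H^\circ$. It contains a non-Abelian free group by \cite{T}, and so does $H/H^\circ$. This contradicts Lemma \ref{free}.

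Thus there is a largest $j$ with $C_j\not\subset H$. The quotient $T=C_j/(C_j\cap H)$ is a connected Abelian group of positive dimension that injects into $X$. By (P5), $T\cong\CC^a\times(\CC^*)^b$. A holomorphic homomorphism $C_j\to\CC$ factors through the Abelian algebraic group $C_j/C_{j+1}$ and is therefore algebraic. Since $C_j\cap H$ is Zariski dense in $C_j$, we get $a=0$.

The torus $T$ acts on the closed analytic set of fixed points of $C_j\cap H$ in $I/H$. All its orbits there have the same dimension, as $C_j$ is normal in $I$. By (P4) they are closed. Hence $J=C_jH$ is a closed subgroup of $G$. On $J/H\cong T$ the group $C_j$ acts by translations and $H$ by automorphisms, so $G/H\to G/J$ is toric.
\end{proof}

\section{Proof of Theorem \ref{main} for $G$ non-solvable}\label{case1}

We first show that $D_X\ne0$. The treatment of even weights below is due to T\'oth and Varolin \cite{TV1}, and the last identity in the proof is the device used for compatible pairs in \cite{KK1}.

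\begin{lemma}\label{levi}
Let $X=G/H$ be Stein and let ${\mathfrak s}\subset\fg$ be a semi-simple subalgebra. Then ${\mathfrak s}\subset\MM(X)$.
\end{lemma}

\begin{proof}
The algebra ${\mathfrak s}$ is spanned by elements $\xi_+$ that belong to ${\mathfrak{sl}}_2$-triples $\xi_+,\xi_0,\xi_-$. Fix such a triple of vector fields. It generates an action of $SL_2(\CC)$, and the $SL_2(\CC)$-finite functions form a dense subalgebra of $\OO(X)$. Write this subalgebra as $R_0\oplus R_1$ according to the parity of the weights.

Let $V\subset R_0$ be an irreducible submodule of highest weight $d$, with weight vectors $v_j$. The preimage $W$ of $\LL(X)$ under the multiplication map $V\otimes{\mathfrak{sl}}_2\to V_{\OO}(X)$ is a submodule. We claim that $W=V\otimes{\mathfrak{sl}}_2$. This is clear for $d=0$. For $d\ge2$ the tensor product has three irreducible summands, of highest weights $d+2$, $d$ and $d-2$. By (P1), $W$ contains $v_d\otimes\xi_+$, $v_{d-2}\otimes\xi_+$ and $v_0\otimes\xi_0$. Applying $\xi_-$ to the first of these, we find $v_d\otimes\xi_0\in W$. So $W$ contains the whole weight space of weight $d$, hence the first two summands. Realize $V$ as binary forms in $s,t$, and ${\mathfrak{sl}}_2$ as homogeneous second order operators with constant coefficients. The projection onto the third summand sends $v_0\otimes\xi_0$ to a non-zero multiple of $\partial_s\partial_t(st)^{d/2}\ne0$. This proves the claim, so $R_0\cdot{\mathfrak{sl}}_2\subset\LL(X)$.

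If $R_1=0$, we are done. Otherwise take a highest weight vector $g\in R_1$, of weight $d>0$. For $u\in R_0$,
$$
[g\xi_+,g^2u\xi_0]-[g^3\xi_+,u\xi_0]=2d\,g^3u\xi_+,
$$
and the four fields on the left lie in $\LL(X)$. Thus $g^3R_0\xi_+\subset\LL(X)$. Also $g^3R_1\xi_+\subset R_0\xi_+\subset\LL(X)$. Hence $g^3\xi_+$ is a section of $D_X$, and so is $\xi_+$.
\end{proof}

\begin{lemma}\label{finite}
Let $X=G_1/H_1$ be Stein, with $\dim X\ge2$ and $G_1$ connected. If $H_1$ has finitely many components and $D_X\ne0$, then $X$ has the density property.
\end{lemma}

\begin{proof}
Write $X=G/H$, where $G$ is the universal cover of $G_1$. The elements of $\fg$ that lie in $\MM(X)$ form an ideal ${\mathfrak p}$. By Lemma \ref{levi} it contains a Levi subalgebra. Let $P$ be the corresponding connected normal subgroup. Then $G/P$ is simply-connected and solvable. Consequently $J=PH^\circ$ is closed and $G/J\cong\CC^k$ for some $k\ge0$.

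We claim that $H\subset J$. Any $h\in H$ has a power of the form $h^m=h_0z$, with $m\ge1$, $h_0\in H^\circ$ and $z\in\ker(G\to G_1)$. Every element of $\pi_1(G_1)$ is represented by a homomorphism of the circle into $G_1$. So $z=\exp\zeta$, where $\zeta\in\fg$ generates an action of $\CC/\ZZ\cong\CC^*$ on $X$.

If this action has a fixed point, then the central element $z$ lies in a conjugate of $H^\circ$, hence in $H^\circ$. If it has none, then by (P4) all orbits are closed and invariant functions separate them. So at a general point the differentials of the invariant functions have common kernel $\CC\zeta$. Either one of these functions is non-constant along $D_X$, and Lemma \ref{test}(ii) gives $\zeta\in{\mathfrak p}$, or $D_X=\CC\zeta$ at a general point, and again $\zeta\in{\mathfrak p}$. In all cases $h^m\in J$.

Since $h$ normalizes $J$, it generates a finite subgroup of $N_G(J)/J$, which acts freely on $G/J\cong\CC^k$ by right multiplication. Such a group is trivial, and the claim follows. If $k=0$, then $P$ is transitive on $X$ and $D_X=TX$. If $k>0$, apply Proposition \ref{lift}(ii) to $X\to G/J$.
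\end{proof}

We now prove, by induction on $\dim X$, that a Stein manifold $X=G/H$ has the density property if $G$ is simply-connected and a Levi subgroup $S\subset G$ acts non-trivially. This contains the non-solvable case of Theorem \ref{main}. Note that $\dim X\ge2$, since $S$ acts trivially on every open Riemann surface, and that $D_X\ne0$ by Lemma \ref{levi}. We use the notation of Section \ref{structure}.

{\bf Case 1.} Assume that $C_1\not\subset H$. Proposition \ref{toric} and Lemma \ref{base} give a toric fibration $\pi:X\to B=G/J$ with $B$ Stein. Suppose $S$ acts trivially on $B$. Then each conjugate of $S$ lies in $J$. Being connected, it acts on $J/H$ by translations, and being perfect, it acts trivially. So all conjugates of $S$ lie in $H$, contrary to the assumption. Hence $S$ acts non-trivially on $B$, and $B$ has the density property by induction. By Lemma \ref{levi}, $D_X\not\subset\ker d\pi$, and Proposition \ref{lift}(i) applies.

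{\bf Case 2.} Assume that $C_1\subset H$. Then $\overline H{}^\circ$ normalizes both $G$ and $H$, and $G\rtimes\overline H{}^\circ$ acts holomorphically on $X$ by
$$
(g,h)\cdot g_1H=g\,hg_1h^{-1}H.
$$
The isotropy subgroup is $H\rtimes\overline H{}^\circ$. The elements $(h^{-1},h)$ with $h\in H\cap\overline H{}^\circ$ act trivially, and $H\cap\overline H{}^\circ$ has finite index in $H$. Therefore, in the quotient of $G\rtimes\overline H{}^\circ$ by the kernel of the action, the isotropy subgroup has finitely many components. Lemma \ref{finite} completes the proof.\qed

\section{Proof of Theorem \ref{main} for $G$ solvable}\label{case2}

We may assume that $G$ is simply-connected. The theorem rests on the following alternative.

\begin{proposition}\label{solv}
Let $X=G/H$ be a Stein manifold of positive dimension, with $G$ simply-connected and solvable. Then $X$ admits either a toric fibration, or a homogeneous fibration (possibly the identity map) onto a manifold biholomorphic to $A\times\CC$, where $A=\CC^a\times(\CC^*)^b$.
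\end{proposition}

By Lemma \ref{base}, the proposition can be applied again to the base of a toric fibration. Iterating, we either reach a point, in which case $X$ is a toric tower, or obtain a homogeneous fibration of $X$ over some $A\times\CC$. In the latter case $X$ has the density property by Proposition \ref{lift}(ii). This gives Theorem \ref{main}.

\begin{proof}[Proof of Proposition \ref{solv}]
We use the notation of Section \ref{structure}. The group $\overline G$ is connected and solvable, and $G'$ is unipotent. By Proposition \ref{toric} we may assume that $C_1\subset H$.

{\bf Case 1.} Assume that $G'\not\subset\overline H$. By Lie's theorem there are connected algebraic subgroups $\{e\}=U_0\subset\dots\subset U_r=G'$, normal in $\overline G$, with one-dimensional quotients. Let $i$ be the largest index with $U_i\overline H\ne G'\overline H$, and put
$$
J=G\cap U_i\overline H,\qquad J_1=G\cap G'\overline H=U_{i+1}J.
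$$
The Abelian group $A=G/J_1$ injects into the affine algebraic group $\overline G/G'\overline H$, so it has the form (P5). The intersection $U_{i+1}\cap U_i\overline H$ is a proper algebraic subgroup of $U_{i+1}$ containing $U_i$, hence equals $U_i$. Thus $J_1/J\cong U_{i+1}/U_i\cong\CC$. The group $J_1$ acts on this line by affine maps, whose linear part is the character by which $\overline G$ acts on $U_{i+1}/U_i$. This character is defined on all of $G$, so the affine line bundle $G/J\to A$ is modelled on the trivial line bundle. Since $H^1(A,\OO)=0$, we get $G/J\cong A\times\CC$.

{\bf Case 2.} Assume that $G'\subset\overline H$. The subgroup $J=I^\circ H$ is open in $I$, hence closed in $G$, and it contains $G'$. The Abelian group $A=G/J$ covers $G/I$, which injects into the affine algebraic group $\overline G/\overline H$. So $G/I$ and $A$ have the form (P5). Since $[I^\circ,I]\subset C_1\subset H$, the subgroup $H$ is normal in $J$, and $J/H$ is connected and Abelian. By (P5), $X\to A$ is a principal bundle with group $\CC^p\times(\CC^*)^q$.

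If $q>0$, the quotient by $(\CC^*)^q$ is a toric fibration. If $q=0$, then $X\cong A\times\CC^p$. This manifold has a factor $\CC$ unless $X=A$ is a torus, and then the map to a point is a toric fibration.
\end{proof}

\section{Proofs of Theorem \ref{nil} and Corollary \ref{cor}}\label{case3}

Let $X=N/\Gamma$ be as in Theorem \ref{nil}. We use Malcev's theory of lattices in nilpotent groups (see \cite[Chapter II]{R}). In particular, $\Gamma$ defines a rational structure on $\fn$, and $\Lambda=\fn^c\cap\log\Gamma$ is a lattice in the real part of $\fn^c$.

By (\ref{engel}) we can choose rational $x,y\in\fn$ such that $\zeta:=(\ad x)^{c-1}y$ is a primitive element of $\Lambda$. Choose a linear form $\ell$ on $\fn^c$ with $\ell(\Lambda)=\ZZ$ and $\ell(\zeta)=1$, and set
$$
\lambda:=\ell\circ(\ad x)^{c-1}:\fn\to\CC.
$$
The form $\lambda$ is rational and vanishes on $\fn^2$. We have $\lambda(x)=0$, $\lambda(y)=1$ and $x\notin\fn^2$, so $x$ and $y$ are independent modulo $\fn^2$.

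The field $Z=\zeta/2\pi i$ generates a $\CC^*$-action commuting with $N$. For an invariant domain $\Omega$ and $k\in\ZZ$ let
$$
\OO_k(\Omega)=\{f\in\OO(\Omega):Zf=kf\}.
$$
The sum of these spaces is dense in $\OO(\Omega)$.

Identify $N$ with $\fn$ by the exponential map. Choose complements $\fn^j=W_j\oplus\fn^{j+1}$ defined over $\RR$, write $g=g_1+\dots+g_c$ with $g_j\in W_j$, and put
$$
z(g)=\ell(g_c),\qquad \|g\|=\max_{j<c}|g_j|^{1/j}.
$$
Note that $\|g\|$ does not involve $g_c$.

\begin{lemma}\label{theta}
For every $k\in\ZZ$ there are a non-zero $f\in\OO_k(X)$ and a constant $C$ such that
\begin{equation}\label{growth}
\log|f(gu\Gamma)|\le-2\pi k\im z(g)+C(1+\|g\|)^c,\qquad g\in N,\ u\in N_{\RR}.
\end{equation}
\end{lemma}

\begin{proof}
For each $p>1$ there is a non-zero entire function $\psi_p$ with
$$
\log|\psi_p(s+it)|\le-|s|^p+C(1+|t|^p),\qquad s,t\in\RR.
$$
This is the non-triviality of the Gelfand--Shilov space $S^{1-1/p}_{1/p}$ (see \cite[Chapter IV]{GS}). Let $g_{j\nu}$ be the coordinates of $g_j$ in a real basis of $W_j$, and let $\sigma$ be a real linear form on $\fn/\fn^c$. Set
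$$
\psi(g)=e^{2\pi ikz(g)+i\sigma(g)}\prod_{j<c}\prod_\nu\psi_{c/j}(g_{j\nu}),
\qquad
f(g\Gamma)=\sum_{\gamma\in\Gamma/\Lambda}\psi(g\gamma).
$$

By the Campbell--Hausdorff formula, $(gu)_j=u_j+E_j$ for $j<c$, and $z(gu)=z(g)+z(u)+E_c$. Here $E_j$ is a polynomial in the components of $g$ and $u$ of index less than $c$. It has weighted degree at most $j$ and vanishes for $g=0$. By Young's inequality, for every $\delta>0$,
$$
|E_j|\le\delta\|u\|^j+C_\delta(1+\|g\|)^j.
$$
For $u\in N_{\RR}$ the numbers $u_{j\nu}$, $z(u)$ and $\sigma(u)$ are real. Taking $\delta$ small, we find $\delta_0>0$ with
$$
\log|\psi(gu)|\le-2\pi k\im z(g)+C(1+\|g\|)^c-\delta_0\|u\|^c.
$$
The number of $\gamma\in\Gamma/\Lambda$ with $\|\gamma\|\le r$ grows polynomially in $r$, and $N_{\RR}/\Gamma$ is compact. So the series defines a function $f\in\OO_k(X)$ satisfying (\ref{growth}).

Finally, fix $u\in N_{\RR}$ with $\psi(u)\ne0$. As a function of $\sigma$, the value $f(u\Gamma)$ is the Fourier transform of a non-zero finite measure. Hence it is non-zero for some $\sigma$.
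\end{proof}

The form $\lambda$ is a homomorphism $N\to\CC$ that is real on $\Gamma$. Thus $\im\lambda$ is a pluriharmonic function on $X$, and the sets
$$
\Omega_M=\{p\in X:|\im\lambda(p)|<M\},\qquad M=1,2,\dots,
$$
are connected Stein Runge domains exhausting $X$. In the next two lemmas, $\Omega=X$ if $c$ is even, and $\Omega=\Omega_M$ for an arbitrary $M$ if $c$ is odd.

\begin{lemma}\label{overshear}
For every integer $k\ne0$ there are $\xi\in\fn$, whose flow preserves $\Omega$, and $a,F\in\OO_k(\Omega)$ such that
$$
\xi a=F\not\equiv0,\qquad \xi F=0.
$$
Modulo $\fn^2$, the element $\xi$ equals $x$ if $c$ is odd, and $x+i\varepsilon y$ with real $\varepsilon\ne0$ if $c$ is even.
\end{lemma}

\begin{proof}
We first find $\xi$ and a non-zero $f\in\OO_k(X)$ such that $f(\exp(t\xi)p)$ decays at least exponentially as $t\to\pm\infty$ in $\RR$, locally uniformly in $p\in\Omega$. Start with $f$ from Lemma \ref{theta}. For $g\in N$,
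$$
\exp(t\xi)g=g(t)\exp(tx),\qquad\hbox{where }\ g(t):=\exp(t\xi)\,g\,\exp(-tx).
$$
Since $\exp(tx)\in N_{\RR}$, we may apply (\ref{growth}) to $g(t)$. All estimates below are locally uniform in $g$.

{\bf Case 1.} Let $c$ be odd, and take first $\xi=x$. Then $g(t)=e^{t\ad x}g$, so $g(t)_j$ has degree at most $j-1$ in $t$. Hence
$$
z(g(t))=\frac{\lambda(g)}{(c-1)!}\,t^{c-1}+O(|t|^{c-2}),\qquad
\|g(t)\|^c=O\bigl(|t|^{c(c-2)/(c-1)}\bigr)=o(|t|^{c-1}).
$$
As $c-1$ is even, (\ref{growth}) gives the required decay wherever $k\im\lambda(g)>0$. Translation by $h=\exp(i\operatorname{sgn}(k)My)$ maps $\Omega_M$ into this region. We therefore replace $f$ by $p\mapsto f(hp)$ and $\xi$ by $\operatorname{Ad}(h^{-1})x$. The flow of $\xi$ preserves $\Omega_M$ because $\lambda(\xi)=0$.

{\bf Case 2.} Let $c$ be even, and take $\xi=x+i\varepsilon y$ with $|\varepsilon|<1$ and $k\varepsilon>0$. Then $g(t)$ is the product of $b(t)=\exp(t\xi)\exp(-tx)$ and $e^{t\ad x}g$. By the Campbell--Hausdorff formula, $b(t)_j$ and $g(t)_j$ are polynomials of degree at most $j$ in $t$ with the same coefficient of $t^j$. Moreover, $b(t)$ is a polynomial in $\varepsilon$ that vanishes at $\varepsilon=0$, with linear term $i\varepsilon\int_0^te^{s\ad x}y\,ds$. Hence
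$$
\lim_{|t|\to\infty}\frac{z(g(t))}{t^c}=\frac{i\varepsilon}{c!}+O(\varepsilon^2),\qquad
\lim_{|t|\to\infty}\frac{\|g(t)\|^c}{t^c}=O\bigl(|\varepsilon|^{c/(c-1)}\bigr),
$$
and these limits do not depend on $g$. By (\ref{growth}),
$$
\limsup_{|t|\to\infty}\,t^{-c}\log|f(\exp(t\xi)g\Gamma)|\le-\frac{2\pi k\varepsilon}{c!}+O\bigl(|\varepsilon|^{c/(c-1)}\bigr).
$$
The right side is negative for small $\varepsilon$, which gives the decay on all of $X$.

In both cases define
$$
F(p)=\int_{\RR}f(\exp(t\xi)p)\,dt,\qquad a(p)=-\int_{\RR}t\,f(\exp(t\xi)p)\,dt.
$$
These functions lie in $\OO_k(\Omega)$, and integration by parts gives $\xi F=0$ and $\xi a=F$. Replacing $\xi$ by $\xi+s\zeta$ with $s\in\RR$ multiplies the integrands by $e^{2\pi ikst}$. Since the Fourier transform is injective, $F\not\equiv0$ for a suitable $s$.
\end{proof}

\begin{lemma}\label{slab}
If $c$ is even, then $\LL(X)=V_{\OO}(X)$. If $c$ is odd, then $\LL(\Omega_M)=\OO(\Omega_M)\cdot\ker\lambda$.
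\end{lemma}

\begin{proof}
Let $N_\Omega$ be the group of elements of $N$ that preserve $\Omega$. Its orbits have real codimension at most $1$, so it leaves no non-empty proper analytic subset of $\Omega$ invariant. In particular, Lemma \ref{test} applies to $\Omega$.

For $k\ne0$ let ${\mathcal N}_k=\{u\in\OO_k(\Omega):uZ\in\LL(\Omega)\}$. For $v\in\OO_0(\Omega)$ the field $vZ$ is complete, and $[vZ,uZ]=kvuZ$ for $u\in\OO_k(\Omega)$. So ${\mathcal N}_k$ is a closed $N_\Omega$-invariant module over $\OO_0(\Omega)$. Take $\xi,a,F$ from Lemma \ref{overshear} and a non-zero $h\in\OO_{-k}(X)$. Then
$$
[FhZ,a\xi]-[ahZ,F\xi]=F^2hZ,
$$
and the four fields on the left are complete by (P1). Hence ${\mathcal N}_k\ne0$, and by invariance its elements have no common zero. By (P3) they generate a dense ideal in $\OO(\Omega)$. Taking Fourier components of weight $k$, we get ${\mathcal N}_k=\OO_k(\Omega)$. Thus $Z\in\MM(\Omega)$. Since $ZF\not\equiv0$, Lemma \ref{test}(ii) gives $\xi\in\MM(\Omega)$.

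Now let $\eta\in\fn$ be rational, with flow preserving $\Omega$, and suppose that $\xi\notin\CC\eta+\fn^2$. There is a character $\chi$ of the torus $N/[N,N]\Gamma$ with $\eta\chi=0$ and $\xi\chi\ne0$. By (P1) and Lemma \ref{test}(ii), $\eta\in\MM(\Omega)$.

If $c$ is even, this applies to every rational $\eta$, so $D_X=TX$. If $c$ is odd, it applies to the rational elements of $\fn^2$ and of $\ker\lambda\setminus(\CC x+\fn^2)$. Together with $\xi$ these span $\ker\lambda$, so $\OO(\Omega_M)\cdot\ker\lambda\subset\LL(\Omega_M)$. Conversely, by Liouville's theorem the bounded pluriharmonic function $\im\lambda$ is constant along the trajectories of every complete field on $\Omega_M$. This gives the opposite inclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nil}]
By Lemma \ref{slab} we may assume that $c$ is odd. Let ${\mathcal G}_M$ be the closure in $\Aut(\Omega_M)$ of the group generated by the flows of complete fields. It is a completely metrizable topological group, and its elements preserve $\im\lambda$. So there are continuous restriction homomorphisms ${\mathcal G}_{M+1}\to{\mathcal G}_M$.

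Complete fields on $\Omega_{M+1}$ restrict to complete fields on $\Omega_M$. By Lemma \ref{slab} and the Runge property, these restrictions generate a dense subalgebra of $\LL(\Omega_M)$. By (P2), the restriction homomorphisms have dense images. Choose complete metrics for which they do not increase distances. Given $\phi_M\in{\mathcal G}_M$ and $\delta>0$, choose inductively $\phi_{j+1}\in{\mathcal G}_{j+1}$ whose restriction is within $2^{-j}\delta$ of $\phi_j$. The $\phi_j$ converge in every ${\mathcal G}_m$, and their limit is an automorphism of $X$. Hence restrictions of automorphisms of $X$ are dense in ${\mathcal G}_M$.

It follows that the closure ${\mathcal K}_M$ of $\LL(X)|_{\Omega_M}$ in $V_{\OO}(\Omega_M)$ is ${\mathcal G}_M$-invariant. Differentiating along flows, we get $[{\mathcal K}_M,\LL(\Omega_M)]\subset{\mathcal K}_M$. For $\eta\in\ker\lambda$ and $u\in\OO_k(X)$, the field $[Z,u\eta]=ku\eta$ therefore lies in ${\mathcal K}_M$ for all $M$. Thus
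$$
\OO_k(X)\cdot\ker\lambda\subset\LL(X)\qquad\hbox{for all }k\ne0.
$$
Since $Z\in\ker\lambda$ and $\OO_0(X)Z\subset\LL(X)$, we obtain $Z\in\MM(X)$. Lemma \ref{test}(ii), applied with a non-zero function in $\OO_1(X)$, gives $\ker\lambda\subset\MM(X)$. Finally, there is a character $\chi$ of $N/[N,N]\Gamma$ with $y\chi=0$ and $x\chi\ne0$, so $y\in\MM(X)$ as well. Hence $D_X=TX$.
\end{proof}

\begin{lemma}\label{nilform}
A Stein toric tower $X$ with nilpotent fundamental group $\Gamma$ is biholomorphic to $N/\Gamma$, where $N$ is the complex Malcev completion of $\Gamma$. The same holds for every principal $\CC^*$-bundle over such a tower.
\end{lemma}

\begin{proof}
All stages of the tower are aspherical. The fundamental group of each toric fiber is therefore a normal subgroup of a nilpotent group, and the monodromy acts on it unipotently. Dividing fiberwise by an invariant flag of subtori, we refine the tower to a sequence of principal $\CC^*$-bundles, all of whose stages are Stein.

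By induction it suffices to consider a principal $\CC^*$-bundle $X\to X_1=N_1/\Gamma_1$. Its Chern class in $H^2(X_1,\ZZ)=H^2(\Gamma_1,\ZZ)$ is the class of the central extension $\ZZ\to\Gamma\to\Gamma_1$. So $\Gamma$ is finitely generated, torsion-free and nilpotent, and $N/\Gamma\to X_1$ is a principal $\CC^*$-bundle with the same Chern class. Since $X_1$ is Stein, the two bundles are isomorphic.
\end{proof}

In particular, a non-trivial principal $\CC^*$-bundle over $(\CC^*)^m$ has the form $N/\Gamma$ with $c=2$, and has the density property by Theorem \ref{nil}.

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{main} and Lemma \ref{nilform} we may assume that $X=N/\Gamma$ with $\fn^2$ Abelian. If $c=1$, then $X\cong(\CC^*)^n$. If $c=2$, condition (\ref{engel}) is clear. Let $c\ge3$, and suppose that $(\ad x)^{c-2}[x,y]=0$ for all $x,y\in\fn$. The operators $\ad x$ commute on $\fn^2$, so differentiating with respect to $x$ in the direction $v$ gives
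$$
(c-2)(\ad x)^{c-3}[v,[x,y]]+(\ad x)^{c-2}[v,y]=0.
$$
Interchange $v$ and $y$, subtract, and use the Jacobi identity. The result is $c\,(\ad x)^{c-2}[v,y]=0$. Polarizing in $x$, we get $\fn^c=0$, a contradiction. So (\ref{engel}) holds, and Theorem \ref{nil} applies.
\end{proof}

\end{document}
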